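# Clearing poles: a short proof that the Hodge filtration on local cohomology lies in the symbolic Ext filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dirks and Olano proved that the $p$-th piece of the Hodge filtration on $\mathcal H^q_X(\mathcal O_Y)$ lifts to $\mathcal Ext^q(\mathcal O_Y/I^{(p+1)},\mathcal O_Y)$, answering a question of Mustață and Popa. We give a short direct proof. On a log resolution, this Hodge piece is computed by a complex of logarithmic forms whose coefficients are differential operators of order at most $p$. By the Leibniz rule, multiplication by $I^{(p+1)}$ clears all the poles of this complex. Multiplying and then taking the trace gives the lift.

## 1. Introduction

Let $Y$ be a smooth complex algebraic variety and let $X\subseteq Y$ be a closed subvariety with ideal sheaf $I$. Thus $X$ is reduced, but it need not be irreducible or equidimensional. The symbolic power $I^{(m)}\supseteq I^m$ consists of the functions whose germ at each generic point $\eta$ of $X$ lies in $I^m\mathcal O_{Y,\eta}$. All $\mathcal Hom$ and $\mathcal Ext$ sheaves are taken over $\mathcal O_Y$.

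For each coherent ideal $J$ with zero set $X$, there is a natural map
$$\psi_J\colon \mathcal Ext^q(\mathcal O_Y/J,\mathcal O_Y)\longrightarrow \mathcal H^q_X(\mathcal O_Y).$$
The *Ext filtration* and the *symbolic Ext filtration* on $\mathcal H^q_X(\mathcal O_Y)$ are
$$E_p=\operatorname{im}\psi_{I^{p+1}},\qquad E^{\rm symb}_p=\operatorname{im}\psi_{I^{(p+1)}}.$$
Saito's theory [S90] also gives $\mathcal H^q_X(\mathcal O_Y)$ a Hodge filtration $F_\bullet$. We write $F_\bullet\mathcal D_Y$ for the order filtration on differential operators. The following is the main theorem of [CDO].

**Theorem (Chen–Dirks–Olano).** *Let $p,q\ge 0$.*

*(a) There is an injective $\mathcal O_Y$-linear map $s$ whose composition with the natural maps*
$$F_p\mathcal H^q_X(\mathcal O_Y)\xrightarrow{\ s\ }\mathcal Ext^q(\mathcal O_Y/I^{(p+1)},\mathcal O_Y)\to\mathcal Ext^q(\mathcal O_Y/I^{p+1},\mathcal O_Y)\to\mathcal H^q_X(\mathcal O_Y)$$
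*is the inclusion. In particular, $F_p\subseteq E_p^{\rm symb}\subseteq E_p$.*

*(b) For all $k\geq 0$, we have $F_k\mathcal D_Y\cdot E_p\subseteq E_{p+k}$ and $F_k\mathcal D_Y\cdot E^{\rm symb}_p\subseteq E^{\rm symb}_{p+k}$.*

### Previous results

For hypersurfaces, $F_p\subseteq E_p$ is the containment of the Hodge filtration in the pole order filtration. It goes back to Griffiths [G], Deligne–Dimca [DD] and Saito [S93].

For arbitrary $X$, Mustață and Popa [MP22] proved that $I^{p+1}$ annihilates $F_p\mathcal H^q_X(\mathcal O_Y)$. This gives $F_p\subseteq E_p$ when $q=\operatorname{codim}X$. They also proved (a) for $p=0$ using a log resolution, recovering the injectivity theorem of Kovács and Schwede [KS]. They asked whether $F_p\subseteq E_p$ always holds [MP22, Question 3.5].

To our knowledge, the only proof of the general case is the one in [CDO]. It has four steps.

1. Map Hartshorne's algebraic de Rham complex, with Bhatt's infinitesimal filtration and a symbolic variant, to the filtered Du Bois complex.
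2. Extend Saito's duality for filtered differential complexes beyond the coherent setting, and compute the dual of Hartshorne's complex by a spectral sequence.
3. Identify the dual of the Du Bois complex, using Saito's comparison with $\mathbf Q^H_X$ and the strictness of duality.
4. Show by the Riemann–Hilbert correspondence that the resulting endomorphism of $R\Gamma_X(\omega_Y)$ is invertible.

### What is new

Our contribution is a proof of the full theorem that uses none of these four steps. We use two standard facts, stated in §2. One is the description of the Hodge filtration by a log resolution, which rests on Saito's direct image theorem. The other is the existence of the trace map. Neither fact involves Ext sheaves or powers of $I$.

The new ingredient is the Leibniz rule computation in §3. Knowing that $I^{(p+1)}$ kills a local cohomology class is not enough to lift that class to $\mathcal Ext$. The computation shows that $I^{(p+1)}$ kills the polar part of the *complex* that computes $F_p$. The lift is then given by the explicit formula (4), uniformly in $p$.

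Part (b) is proved in a few lines in §4. The other theorems of [CDO], on the dual of Hartshorne's complex and on higher injectivity, are neither used nor reproved here.

## 2. Notation and two standard facts

We may assume that $Y$ is irreducible, of dimension $n$. We also assume $X\ne Y$, since otherwise the theorem is trivial. Then $\mathcal H^0_X(\mathcal O_Y)=0$, so we take $q\ge1$.

For a vector field $\theta$ on $Y$ and $m\geq 1$, the Leibniz rule gives
$$\theta(I^{m+1})\subseteq I^m,\qquad \theta(I^{(m+1)})\subseteq I^{(m)}. \tag{1}$$
The second inclusion is the first one applied in each local ring $\mathcal O_{Y,\eta}$. Also $I^{(1)}=I$, because $X$ is reduced.

To prove (a) we tensor with the line bundle $\omega_Y$ and work with right $\mathcal D_Y$-modules. We keep the indexing of left modules, so that $F_p\mathcal H^q_X(\omega_Y)=\omega_Y\otimes F_p\mathcal H^q_X(\mathcal O_Y)$. This piece is denoted $F_{p-n}$ in [MP22] and [CDO].

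Let $j\colon U=Y\setminus X\hookrightarrow Y$ be the inclusion. The connecting map
$$\delta\colon R^{q-1}j_*\omega_U\longrightarrow\mathcal H^q_X(\omega_Y)$$
is surjective for $q=1$ and bijective for $q\ge2$. It underlies a morphism of mixed Hodge modules, so
$$F_p\mathcal H^q_X(\omega_Y)=\delta\big(F_pR^{q-1}j_*\omega_U\big). \tag{2}$$

Fix a log resolution $f\colon W\to Y$ of $(Y,X)$. This means that $W$ is smooth and irreducible, $f$ is projective and an isomorphism over $U$, and $\Delta=f^{-1}(X)_{\rm red}$ is a simple normal crossing divisor. We identify $f^{-1}(U)$ with $U$.

Define complexes on $W$, in degrees $-n\le i\le 0$, by
$$
\begin{aligned}
A^i&=\Omega_W^{n+i}(\log \Delta)\otimes_{f^{-1}\mathcal O_Y}f^{-1}\mathcal D_Y,\\
F_pA^i&=\Omega_W^{n+i}(\log \Delta)\otimes_{f^{-1}\mathcal O_Y}f^{-1}F_{p+i}\mathcal D_Y,\\
B^i&=\Omega_W^{n+i}\otimes_{f^{-1}\mathcal O_Y}f^{-1}\mathcal D_Y .
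\end{aligned}
$$
In local coordinates $y_1,\dots,y_n$ on $Y$, the differential is
$$d(\alpha\otimes P)=d\alpha\otimes P+\sum_{k=1}^n (f^*dy_k\wedge\alpha)\otimes\partial_kP .$$
Both $F_pA$ and $B$ are subcomplexes of $A$.

Functions on $Y$ act on these complexes by **right** multiplication: $(\alpha\otimes P)\cdot g=\alpha\otimes(P\circ g)$. This action commutes with $d$, and it defines the $\mathcal O_Y$-module structure on their direct images.

Over $U$, the complex $A|_U=B|_U$ is the standard resolution of $\omega_U$. Its augmentation is $\varepsilon(\alpha\otimes P)=\alpha\cdot P$. Restricting to $U$ and applying $\varepsilon$ defines a morphism
$$\rho\colon Rf_*F_pA\longrightarrow Rj_*\omega_U .$$

**Fact 1** (Saito; see [MP22, §2.4]). *For every $i$, the map $\mathcal H^i(\rho)\colon R^if_*F_pA\to R^ij_*\omega_U$ is injective, with image $F_pR^ij_*\omega_U$.*

This is the usual computation of $j_*$ through the factorization $U\hookrightarrow W\to Y$. The complex $\Omega_W^{n+\bullet}(\log\Delta)\otimes\mathcal D_W$ is a filtered resolution of the Hodge module $\omega_W(*\Delta)$ [MP19, Proposition 3.1]. Hence $Rf_*(A,F)$ is the filtered direct image of that module. By Saito's direct image theorem [S90, Theorem 2.14], it is strict and induces the Hodge filtration on its cohomology sheaves.

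**Fact 2** (the trace map; see [HTT, §2.7]). *There is a morphism $t\colon Rf_*B\to\omega_Y$ in the derived category of right $\mathcal D_Y$-modules whose restriction to $U$ is $\varepsilon$.*

Indeed, $Rf_*B$ is the $\mathcal D$-module direct image $f_+\omega_W$. Since $\dim W=\dim Y$, we have $\omega_W=f^!\omega_Y$. The morphism $t$ is the adjunction map $f_+f^!\omega_Y\to\omega_Y$ of the proper morphism $f$. The proof of the theorem uses only its $\mathcal O_Y$-linearity.

## 3. Proof of (a)

Put $J=I^{(p+1)}$.

**Lemma (clearing poles).** $F_pA\cdot J\subseteq B$.

*Proof.* Locally, a section of $F_pA$ is a sum of terms $\alpha\otimes\partial^\nu$, where $\alpha$ is a logarithmic form and $\nu$ is a multi-index with $|\nu|\le p$. For $g\in J$, the Leibniz rule gives
$$(\alpha\otimes\partial^\nu)\cdot g=\sum_{\mu\le\nu}\binom{\nu}{\mu}\,f^*(\partial^\mu g)\,\alpha\otimes\partial^{\nu-\mu}. \tag{3}$$
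Since $|\mu|\le p$, (1) shows that $\partial^\mu g\in I$. Hence $f^*(\partial^\mu g)$ vanishes along $\Delta$. The form $\alpha$ has at most simple poles along $\Delta$, so $f^*(\partial^\mu g)\,\alpha$ is regular. ∎

**Step 1: multiply, then take the trace.** We compute $Rf_*$ by applying $f_*$ to the total complex of the Godement resolution. This resolution is an exact functor and commutes with restriction to open sets. So $Rf_*F_pA$ and $Rf_*B$ are subcomplexes of the complex of $\mathcal O_Y$-modules $Rf_*A$. By the Lemma and functoriality,
$$(Rf_*F_pA)\cdot J\subseteq Rf_*B.$$

Let $\omega_Y\to K$ be a resolution by injective $\mathcal O_Y$-modules. Represent the trace by an $\mathcal O_Y$-linear chain map $t\colon Rf_*B\to K$. We obtain an $\mathcal O_Y$-linear chain map
$$\Phi\colon Rf_*F_pA\longrightarrow\mathcal Hom(J,K),\qquad \Phi(a)(g)=t(a\cdot g). \tag{4}$$

Since $J|_U=\mathcal O_U$, restricting to $U$ and evaluating at $1$ gives a chain map
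$$r\colon\mathcal Hom(J,K)\longrightarrow j_*(K|_U)=Rj_*\omega_U.$$
We have $r\Phi(a)=t(a|_U)$, and $t|_U$ represents $\varepsilon$ by Fact 2. Therefore $r\Phi$ represents $\rho$.

**Step 2: take cohomology.** Consider the commutative diagram
$$
\begin{array}{ccccccccc}
0&\to&\mathcal Hom(\mathcal O_Y/J,K)&\to&K&\to&\mathcal Hom(J,K)&\to&0\\
&&\big\downarrow&&\big\Vert&&\big\downarrow{\scriptstyle r}\\
0&\to&\underline\Gamma_X(K)&\to&K&\to&j_*(K|_U)&\to&0.
\end{array}
$$
Its rows are exact because the terms of $K$ are injective, and hence flasque. The left vertical arrow induces $\psi_J$. The connecting map of the bottom row is $\delta$. Let $\delta'$ be the connecting map of the top row, so that $\psi_J\circ\delta'=\delta\circ\mathcal H^{q-1}(r)$.

By Fact 1, $\mathcal H^{q-1}(\rho)$ is an isomorphism onto $F_pR^{q-1}j_*\omega_U$. We may therefore define
$$\lambda=\delta'\circ\mathcal H^{q-1}(\Phi)\circ\mathcal H^{q-1}(\rho)^{-1}\colon\ F_pR^{q-1}j_*\omega_U\longrightarrow\mathcal Ext^q(\mathcal O_Y/J,\omega_Y).$$
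Since $r\Phi$ represents $\rho$, we get
$$\psi_J\circ\lambda=\delta\quad\text{on } F_pR^{q-1}j_*\omega_U. \tag{5}$$

We claim that $\lambda$ kills every section that $\delta$ kills. For $q\ge2$ this is clear, since $\delta$ is injective. For $q=1$, the diagram identifies $\psi_J$ with the map
$$\mathcal Hom(J,\omega_Y)/\omega_Y\longrightarrow j_*\omega_U/\omega_Y.$$
This map is injective, because $\omega_Y$ is torsion-free and $U$ is dense. The claim then follows from (5).

By the claim and (2), we have $\lambda=s\circ\delta$ for a unique $\mathcal O_Y$-linear map
$$s\colon F_p\mathcal H^q_X(\omega_Y)\longrightarrow\mathcal Ext^q(\mathcal O_Y/J,\omega_Y).$$
By (5), $\psi_J\circ s$ is the inclusion of $F_p\mathcal H^q_X(\omega_Y)$ in $\mathcal H^q_X(\omega_Y)$. In particular, $s$ is injective. Finally, $\psi_J$ factors through $\mathcal Ext^q(\mathcal O_Y/I^{p+1},\omega_Y)$ by the natural maps, because $I^{p+1}\subseteq J$. Tensoring with $\omega_Y^{-1}$ proves (a). ∎

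## 4. Proof of (b)

Let $J_p=I^{p+1}$ for all $p$, or let $J_p=I^{(p+1)}$ for all $p$. Choose a resolution $\mathcal O_Y\to L$ by injective left $\mathcal D_Y$-modules. Its terms are also injective over $\mathcal O_Y$, because $\mathcal D_Y$ is flat over $\mathcal O_Y$. Hence $\mathcal H^q_X(\mathcal O_Y)=\mathcal H^q(\underline\Gamma_XL)$ as a $\mathcal D_Y$-module. The image of $\psi_{J_p}$ consists of the classes that are locally represented by a cocycle $u\in L^q$ with $J_pu=0$.

Let $u$ be such a cocycle and let $\theta$ be a vector field. Then $\theta u$ is a cocycle. If $g\in J_{p+1}$, then both $g$ and $\theta(g)$ lie in $J_p$ by (1). Therefore
$$g\cdot\theta u=\theta(gu)-\theta(g)u=0 .$$
Thus $\theta\cdot\operatorname{im}\psi_{J_p}\subseteq\operatorname{im}\psi_{J_{p+1}}$. Locally, $F_k\mathcal D_Y$ is spanned over $\mathcal O_Y$ by products of at most $k$ vector fields, so (b) follows. ∎

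## 5. Remarks

These remarks are not needed for the proof of the theorem.

**5.1. The lift is canonical.** Homotopic representatives of $t$ give homotopic maps $\Phi$, so $s$ does not depend on the representative or on $K$. The morphism $t$ in Fact 2 is unique: by adjunction [HTT, §2.7],
$$\operatorname{Hom}(f_+\omega_W,\omega_Y)=\operatorname{End}_{\mathcal D_W}(\omega_W)=\mathbf C,$$
and the restriction to $U$ fixes the scalar.

Now let $f'=f\circ h$ be a log resolution dominating $f$, and mark its associated objects with primes. Pullback of forms gives maps $h^*\colon Rf_*F_pA\to Rf'_*F_pA'$ and $h^*\colon Rf_*B\to Rf'_*B'$. The second is $\mathcal D_Y$-linear. They commute with multiplication by $J$ and are the identity over $U$. Hence $\rho'h^*=\rho$, and $t'h^*=t$ by uniqueness. It follows that $\Phi'h^*$ and $\Phi$ agree on cohomology, so $s'=s$. Any two log resolutions are dominated by a third, so $s$ is independent of $f$.

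Formula (4) also shows that $s$ commutes with restriction to open subsets of $Y$, and with the natural maps from level $p$ to level $p+1$.

**5.2. Other scheme structures.** In [MP22] the Ext filtration is defined for any ideal $\mathfrak a$ with radical $I$. Since $\mathfrak a^{p+1}\subseteq I^{(p+1)}$, part (a) holds with $\mathfrak a^{p+1}$ in place of $I^{p+1}$. The proof in §4 applies to the powers of $\mathfrak a$ unchanged.

## References

[CDO] Q. Chen, B. Dirks and S. Olano, *Filtrations on local cohomology and injectivity theorems*, arXiv:2609.16196 (2026).

[DD] P. Deligne and A. Dimca, *Filtrations de Hodge et par l'ordre du pôle pour les hypersurfaces singulières*, Ann. Sci. École Norm. Sup. (4) **23** (1990), 645–656.

[G] P. Griffiths, *On the periods of certain rational integrals: I*, Ann. of Math. **90** (1969), 460–495.

[HTT] R. Hotta, K. Takeuchi and T. Tanisaki, *D-modules, Perverse Sheaves, and Representation Theory*, Progress in Mathematics 236, Birkhäuser, 2008.

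[KS] S. Kovács and K. Schwede, *Du Bois singularities deform*, in: Minimal Models and Extremal Rays (Kyoto, 2011), Adv. Stud. Pure Math. **70** (2016), 49–65.

[MP19] M. Mustață and M. Popa, *Hodge ideals*, Mem. Amer. Math. Soc. **262** (2019), no. 1268.

[MP22] M. Mustață and M. Popa, *Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension*, Forum Math. Pi **10** (2022), e22.

[S90] M. Saito, *Mixed Hodge modules*, Publ. Res. Inst. Math. Sci. **26** (1990), 221–333.

[S93] M. Saito, *On b-function, spectrum and rational singularity*, Math. Ann. **295** (1993), 51–74.
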